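\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\cut}{{\rm cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\tM}{\widetilde M}
\newcommand{\bH}{\overline H}

\title[Four-manifolds, branched covers, and quantum invariants]{Four-manifolds, branched covers, \\ and quantum invariants}
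\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrega and Martelli proved that the order at $q=i$ of the Kauffman bracket of a colored trivalent graph in $\#_g(S^2\times S^1)$ bounds the Euler characteristic of the ribbon surfaces spanning its odd sublink. We extend this inequality to all closed oriented three-manifolds and, with an explicit homological correction, to locally flat branch surfaces in all compact oriented topological four-manifolds.

The order at $q=i$ is replaced by the $p$-adic valuation of a Reshetikhin-Turaev-Witten invariant, and the original theorem is recovered by letting $p$ tend to infinity. This answers two questions of Carrega and Martelli. The proofs combine skein theory with bordism over finite groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Eisermann \cite{Eis} discovered that a ribbon surface forces the Jones polynomial of its boundary to vanish at $q=i$, to an order governed by its Euler characteristic. Carrega and Martelli \cite{CM} carried this result from links in $S^3$ to colored graphs in $M_g=\#_g(S^2\times S^1)$. In a general three-manifold their invariant is not available, and they asked \cite[Section 7.2]{CM} whether the Reshetikhin-Turaev-Witten invariants could take its place, perhaps at roots of unity that approach $i$.

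We show here that they can, if $i$ is approached in the $p$-adic sense. The resulting inequality holds in every closed oriented three-manifold, and the surface need not be ribbon, nor smooth, nor lie in a collar.

\subsection{The Carrega-Martelli inequality}
By a \emph{graph} $G$ we mean a framed knotted trivalent graph, possibly with knot components, with an admissible coloring. Thus each edge has a color $a\geqslant 0$, and at a vertex with colors $a,b,c$ the numbers
\begin{equation} \label{red:eqn}
\frac{a+b-c}2, \qquad \frac{b+c-a}2, \qquad \frac{c+a-b}2
\end{equation}
are non-negative integers. Following \cite{CM}, a vertex is \emph{red} if two or three of them are odd. Throughout the paper $r$ is the number of red vertices of $G$, and $L$ is its \emph{odd sublink}, the union of the edges of odd color. Surfaces are compact, and may be disconnected or non-orientable.

The Kauffman bracket $\langle G\rangle$ of a graph in $M_g$ is a rational function of $A=q^{1/2}$, whose order at $q=i$ is denoted by $\ord_i\langle G\rangle$. The main theorem of \cite{CM} says that if $L$ bounds a ribbon surface $S$ then
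\begin{equation} \label{CM:eqn}
\ord_i\langle G\rangle \geqslant \chi(S)-\frac r2.
\end{equation}

\subsection{Roots of unity close to $i$}
Let $p$ be an odd prime, and set
$$A=e^{\frac{\pi i}{4p}}, \qquad q=A^2, \qquad \delta=-q-q^{-1}.$$
Since $-q^2$ is a primitive $p$-th root of unity, $\delta$ is a uniformizer at every prime of $\matQ(A)$ above $p$. We fix one such prime and call $v$ its valuation, so that $v(\delta)=1$ and $v(p)=p-1$. The number $q$ is congruent to $\pm i$ modulo this prime.

Let $M$ be a closed connected oriented three-manifold and $G\subset M$ a graph. We write $\tau_p(M,G)$ for the $SU(2)$ Reshetikhin-Turaev-Witten invariant at $A$, normalized by $\tau_p(S^3,\emptyset)=1$. Whenever we use this symbol it is understood that the colors of $G$ are at most $2p-2$. The invariant splits as
$$\tau_p(M,G)=\sum_\eps \tau_p(M,G,\eps),$$
where $\eps$ runs over the double covers of $M$ branched along $L$, see Section \ref{RTW:subsection}. The valuation $v$ generalizes the order at $q=i$, because
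\begin{equation} \label{limit:eqn}
v\big(\tau_p(M_g,G)\big) = \frac{p-1}2\, g+\ord_i\langle G\rangle
\end{equation}
for all but finitely many $p$, see Section \ref{rational:subsection}.

\subsection{Arbitrary three-manifolds}
A surface $S\subset M\times[0,1]$ with boundary $L\subset M\times 0$ determines a double cover $\eps_S$ branched along $S$, namely the one that is trivial over $M\times 1$. A surface $S$ in a four-manifold $W$, with boundary $L\subset M\subset\partial W$, is \emph{homotopically ribbon} if $\pi_1(M\setminus L)\to\pi_1(W\setminus S)$ is onto. Ribbon surfaces in $M\times[0,1]$ have this property. The \emph{cut number} $\cut(M)$ is the largest rank of a free quotient of $\pi_1(M)$.

\begin{teo} \label{three:teo}
For every $M$ and $p$ there is an integer $n_p(M)$, with
$$\frac{p-1}2\,\cut(M)\ \leqslant\ n_p(M)\ \leqslant\ \frac{p-1}2\,\dim H_1(M;\matF_p),$$
such that the following holds. Let $G\subset M$ be a graph whose odd sublink bounds a locally flat surface $S\subset M\times[0,1]$ without closed components. Then
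$$v\big(\tau_p(M,G,\eps_S)\big)\geqslant n_p(M)+\chi(S)-\frac r2$$
for all but finitely many $p$, and for all $p$ if $S$ is homotopically ribbon. For every $M$ and $p$, equality holds for some $G$ and some ribbon surface $S$.
\end{teo}

The two bounds determine $n_p(M)$ for almost all $p$ when $\cut(M)=b_1(M)$. This happens for instance if $b_1(M)\leqslant 1$, or if $M$ is the zero surgery on a boundary link.

\subsection{Arbitrary four-manifolds}
We may also change the four-manifold that contains $S$. If $\tW\to W$ is a double branched cover, we denote by $b_3^\pm$ the dimension of the $(\pm1)$-eigenspace of the deck involution on $H_3(\tW;\matF_p)$.

\begin{teo} \label{four:teo}
Let $W$ be a compact connected oriented topological four-manifold with boundary $M$. Let $G\subset M$ be a graph whose odd sublink bounds a locally flat surface $S\subset W$, and let $\tW$ be a double cover of $W$ branched along $S$, which restricts to $\eps$ over $M$. For every odd prime $p$ we have
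$$v\big(\tau_p(M,G,\eps)\big)\geqslant \frac{p-1}2\big(1-\chi(W)\big)+\chi(S)-\frac r2-(p-3)b_3^+-2b_3^-.$$
\end{teo}

The last two terms vanish for all $p$ if $S$ is homotopically ribbon. They vanish for almost all $p$ if $H_3(W;\matZ_2)=0$ and $S$ has no closed components, see Lemma \ref{odd:lemma}. Letting $p$ grow, we get back \eqref{CM:eqn} under weaker hypotheses.

\begin{cor} \label{handlebody:cor}
Let $W$ be a compact connected oriented topological four-manifold with boundary $M_g$ and $H_2(W;\matZ_2)=H_3(W;\matZ_2)=0$. The inequality \eqref{CM:eqn} holds for every locally flat surface $S\subset W$ without closed components and with $\partial S=L$.
\end{cor}

\subsection{A bound without surfaces}
The same method gives an estimate which does not involve $S$.

\begin{teo} \label{universal:teo}
If the odd sublink of $G\subset M$ is not empty, then
$$v\big(\tau_p(M,G,\eps)\big)\geqslant 1+\frac{p-3}2\,\cut(M)-\frac r2$$
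for all $p$ and $\eps$. In particular, if $M=M_g$ then $\ord_i\langle G\rangle+\frac r2\geqslant 1-g$.
\end{teo}

Carrega and Martelli asked \cite[Section 7.1]{CM} whether a knot in $S^3$ could be proved non-ribbon by making it the odd sublink of a graph with $\ord_i\langle G\rangle+\frac r2\leqslant 0$. The case $g=0$ shows that there is no such graph.

\subsection{Earlier work}
The $p$-adic valuation of the $SO(3)$ invariant at a $p$-th root of unity was studied by Cochran and Melvin \cite{CoMe}, who bounded it in terms of $H_1(M;\matF_p)$. Gilmer and Masbaum \cite[Theorem 15.1]{GM} proved that it is at least $\frac{p-3}2\cut(M)$. Theorem \ref{universal:teo}, applied to an unknot, is the analogue of their result for our roots of unity. The splitting of $\tau_p$ goes back to Kirby and Melvin \cite{KM} and to Turaev. Murakami \cite{Mu} studied the integrality of its summands, and Beliakova, Chen, and Le \cite{BCL} proved the integrality of the $SU(2)$ invariants in general.

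We borrow three ideas. The expansion of the surgery color in powers of a curve divided by a uniformizer is modeled on the integral bases of \cite{GMW,GM}. The periodicity of quantum invariants under twisting is exploited in \cite{La,Gi}. The translation of bordism over a group into surgery along curves that die in the group is that of Cochran, Gerges, and Orr \cite{CGO}.

\subsection{Proofs}
We do not use shadows. To a triple $Y=(M,L,\eps)$ we attach an integer $\nu(Y)$, the least valuation that can be reached by adding to $L$ some knots colored by $2$. Graphs do no better than that, apart from a loss of $\frac12$ at each red vertex. All the results above follow from one inequality, Theorem \ref{cobordism:teo}, which compares the values of $\nu$ at the two ends of any cobordism.

Its proof has a quantum half and a topological half. A band move lowers $\nu$ by at most $1$, and a surgery by at most $\frac{p-1}2$. The quantum half shows that they do not lower it at all if they are performed along curves that die in a certain finite quotient of $\pi_1(M\setminus L)$. The topological half replaces a cobordism by a system of such moves, and bounds homologically the number of those whose curves survive.

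\subsection{Structure of the paper}
Section \ref{topological:section} contains the topological half. Section \ref{quantum:section} recalls the invariants and defines $\nu$, and Section \ref{estimates:section} contains the quantum half. The two are combined in Section \ref{main:section}, which ends with some examples. Section \ref{questions:section} describes what remains open.

\section{Cobordisms and moves} \label{topological:section}
This section is purely topological, and its goal is Theorem \ref{topological:teo}. From now on we set
$$d=\frac{p-1}2,$$
and homology has coefficients in $\matF_p$ unless we say otherwise.

\subsection{Triples and cobordisms}
A \emph{triple} $Y=(M,L,\eps)$ consists of a closed connected oriented three-manifold $M$, a \emph{non-empty} link $L\subset M$, and a homomorphism $\eps$ from $\pi(Y)=\pi_1(M\setminus L)$ to $\matZ_2$ that sends every meridian to $1$. It determines a connected double branched cover $\tM$.

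A \emph{cobordism} $Z=(W,S,\eps)$ from $Y_0$ to $Y_1$ consists of a compact connected oriented topological four-manifold with $\partial W=-M_0\sqcup M_1$, a properly embedded locally flat surface with $\partial S=L_0\cup L_1$, and a homomorphism $\eps$ from $\pi(Z)=\pi_1(W\setminus S)$ to $\matZ_2$ that extends $\eps_0,\eps_1$ and sends every meridian to $1$. The surface may have closed components.

The deck involution $\iota$ of the branched cover $\tW$ preserves the orientation. Dividing $\pi(Z)$ by the squares of the meridians gives $\pi_1(\tW)\rtimes\matZ_2$, where the base point is on the branch locus and $\matZ_2$ is generated by a meridian $\mu$ that acts as $\iota$. The same holds for $\pi(Y)$.

We define the \emph{weight} of an $\matF_p$-vector space $V$ with an involution as
$$w(V)=(d-1)\dim V^++\dim V^-.$$
It is additive in exact sequences. The regular representation of $\matZ_2$ has weight $d$, and the sign representation has weight $1$.

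Let $\bH_2(\tW,\tM_j)$ be the quotient of $H_2(\tW,\tM_j)$ by the classes of all maps $S^2\to\tW$. It equals $H_2(K,\tM_j)$, where $K$ is an aspherical space obtained by attaching cells of dimension $\geqslant3$ to $\tW$. Thus $H_1(\tW,\tM_j)$ and $\bH_2(\tW,\tM_j)$ are the first two relative homology groups of the homomorphism $\pi_1(\tM_j)\to\pi_1(\tW)$. We set
$$h(Z)=w\big(H_1(\tW,\tM_1)\big)-w\big(H_1(\tW,\tM_0)\big)+w\big(\bH_2(\tW,\tM_0)\big).$$

\begin{rem} \label{smooth:rem}
A locally flat surface has a normal vector bundle, and a compact connected four-manifold becomes smoothable after a connected sum with a suitable closed simply connected one. See \cite[Sections 9.3 and 8.6]{FQ} or the survey \cite{FNOP}. By applying the second fact to the exterior of $S$ and gluing back the disc bundle, we can make $Z$ smooth without changing its ends, the maps $\pi(Y_j)\to\pi(Z)$, or $h(Z)$.
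\end{rem}

\subsection{Moves and stabilizations}
A \emph{move} on a triple is one of the following operations. Each has a \emph{weight} and a \emph{curve}, which is a framed knot in $M\setminus L$.
\begin{itemize}
\item A \emph{surgery} along a framed knot $c\subset M\setminus L$ with $\eps(c)=0$. Its weight is $d$ and its curve is $c$.
\item A \emph{band move}, which replaces two vertical strands of $L$ in a ball with a cup and a cap. Its weight is $1$, and its curve is the $0$-framed horizontal circle around the two strands.
\end{itemize}
The curve of a band move represents $\mu_1\gamma\mu_2\gamma^{-1}$, where $\mu_1,\mu_2$ are meridians at the feet of the band and $\gamma$ follows its core. The trace of a move is a cobordism whose group is $\pi(Y)$ divided by the curve. So $\eps$ extends to the trace and we get a new triple. Every move has an inverse of the same kind, with the same trace.

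A \emph{system} is a finite set of moves with disjoint supports. The support of a move is a regular neighborhood of a knot or of an arc, both before and after the move is performed. By general position we can therefore push the later moves of a sequence off the supports of the earlier ones, and turn the sequence into a system.

A \emph{stabilization} of weight $d$ is a connected sum with $S^2\times S^1$, with any extension of $\eps$. A stabilization of weight $1$ adds a split unknot to $L$.

\subsection{Finite quotients}
A \emph{$p$-quotient} of a triple or of a cobordism is a surjection $\rho$ from its group to a finite group $Q$, such that $\eps$ factors through a map $Q\to\matZ_2$ whose kernel is a $p$-group, and every meridian is sent to an involution. We shall use repeatedly that two involutions of $Q$ are conjugate by a power of their product, since this product has odd order.

A move is \emph{$Q$-trivial} if $\rho$ kills its curve. In that case $\rho$ extends to the trace and induces a $p$-quotient of the new triple, and the inverse move is also $Q$-trivial. The \emph{$Q$-cost} of a system is the total weight of its moves that are not $Q$-trivial.

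\begin{teo} \label{topological:teo}
Let $Z$ be a cobordism from $Y_0$ to $Y_1$. There are triples $Y_0',Y_1'$, obtained from $Y_0,Y_1$ by stabilizations of total weights $s_0,s_1$, with the following property. For every $p$-quotient $Q$ of $Y_0'$, some system of $Q$-cost at most $h(Z)+s_0-s_1$ transforms $Y_0'$ into $Y_1'$.
\end{teo}

We prepare the proof with four lemmas.

\begin{lemma} \label{undo:lemma}
Let $Y'$ be a stabilization of $Y$, and $\rho\colon\pi(Y')\to\Gamma$ a $p$-quotient that is surjective on $\pi(Y)$. A $\Gamma$-trivial move, of the same weight as the stabilization, transforms $(Y',\rho)$ back into $(Y,\rho)$. The curve of its inverse is a $0$-framed unknot bounding a disc in $M\setminus L$.
\end{lemma}
\begin{proof}
If we have added $S^2\times S^1$, take a knot that meets the new sphere once. By surjectivity we can multiply it by a loop in $M\setminus L$ so that it dies in $\Gamma$, and we do surgery on it. If we have added an unknot, join it to $L$ by a band that avoids the interior of its spanning disc. The involutions of $\Gamma$ are all conjugate, so by surjectivity we can choose the core of the band so that the move is $\Gamma$-trivial.

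In both cases the move cancels the stabilization geometrically. The two traces together form a product cobordism, to which $\rho$ extends. The required disc is the punctured sphere in the first case. In the second case it is a cap that goes around the spanning disc of the unknot.
\end{proof}

\begin{lemma} \label{bordism:lemma}
Let $Z$ be a smooth cobordism and $\rho\colon\pi(Z)\to\Gamma$ a $p$-quotient that is surjective on both $\pi(Y_0)$ and $\pi(Y_1)$. A sequence of $\Gamma$-trivial moves transforms $(Y_0,\rho)$ into $(Y_1,\rho)$.
\end{lemma}
\begin{proof}
Build $W$ on $M_0$ with handles of index $1,2,3$, and put $S$ in Morse position. The cores of the $1$-handles and the paths that descend from the minima of $S$ are one-dimensional. So by general position the $1$-handles and the minima can be pushed below all the other critical points. Dually, we push the $3$-handles and the maxima above all the others. What is left in the middle is a sequence of $2$-handles and saddles. It is a sequence of $\Gamma$-trivial moves from an iterated stabilization of $Y_0$ to one of $Y_1$. We conclude by applying Lemma \ref{undo:lemma} at both ends.
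\end{proof}

\subsection{Reduced cobordisms}
We call $Z$ \emph{reduced} if
$$H_1(\tW,\tM_0)=H_1(\tW,\tM_1)=0, \qquad \dim\bH_2(\tW,\tM_0)^+\leqslant\dim\bH_2(\tW,\tM_0)^-.$$
In that case $\bH_2(\tW,\tM_0)$ is a sum of $m$ regular and $n$ sign representations, and $h(Z)=dm+n$.

\begin{lemma} \label{group:lemma}
Let $Z$ be reduced, and $Q=P\rtimes\langle\mu\rangle$ be a $p$-quotient of $Y_0$. There is a subgroup $R\subset P$, normally generated in $Q$ by some elements
$$x_1,\ldots,x_m,\quad \mu y_1\mu y_1^{-1},\ldots,\mu y_n\mu y_n^{-1} \qquad (x_j,y_j\in P),$$
such that $\pi(Y_0)\to Q/R$ extends to a $p$-quotient of $Z$ which is surjective on $\pi(Y_1)$.
\end{lemma}
\begin{proof}
Set $\pi=\pi_1(\tM_0)$ and $\Pi=\pi_1(\tW)$. A subgroup of a finite $p$-group that surjects onto its first homology is the whole group. Therefore:
\begin{itemize}
\item[$(*)$] the groups $\pi$, $\pi_1(\tM_1)$, and $\Pi$ have the same image under every homomorphism from $\Pi$ to a finite $p$-group.
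\end{itemize}
Consider the normal subgroups $R$ of $P$ such that $\pi\to P/R$ extends to $\Pi$. By applying $(*)$ to the product of two extensions, we see that this family is closed under intersection and that each extension is unique. Let $R$ be its smallest member. Then $R$ is $\iota$-invariant and $\Pi\to P/R$ is equivariant, so we get a $p$-quotient $\pi(Z)\to Q/R$. It is surjective on $\pi(Y_1)$ by $(*)$ and because $L_1\neq\emptyset$.

The relative Hurewicz theorem identifies $H_2(P/R,P)$ with $V=R/R^p[R,P]$. We claim that the equivariant map
$$\bH_2(\tW,\tM_0)=H_2(\Pi,\pi)\longrightarrow H_2(P/R,P)=V$$
is onto. If not, some non-zero class $\phi\in V^*=H^2(P/R,P)$ pulls back to zero. Let $R'\subset R$ be its kernel, so that $P/R'\to P/R$ is a central extension by $\matF_p$. The pull-back of $\phi$ is the obstruction to lifting $\Pi\to P/R$ to a homomorphism that extends $\pi\to P/R'$. The lift then exists, against the minimality of $R$.

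Hence $V$ is generated as a $\matZ_2$-module by the classes of some $x_1,\ldots,x_m$, $y_1,\ldots,y_n\in R$, with $[y_j]\in V^-$. The class of $\mu y_j\mu y_j^{-1}$ is $-2[y_j]$, so the normal closure $R''$ of the elements in the statement surjects onto $V$. The group $U=R/R''$ thus satisfies $U=U^p[U,P]$, and it is trivial because $P$ is a $p$-group.
\end{proof}

To make a cobordism reduced we \emph{drill} it, that is, we remove an open regular neighborhood of an arc $\alpha$. We use arcs of two kinds:
\begin{enumerate}
\item $\alpha$ avoids $S$ and has both endpoints in $M_j$;
\item $\alpha$ goes from $M_j$ to an interior point of $S$, and otherwise avoids $S$.
\end{enumerate}
The effect on $Y_j$ is a stabilization of weight $d$ or $1$ respectively. The preimage $\tilde\alpha\subset\tW$ consists of two arcs exchanged by $\iota$, or of one arc reversed by $\iota$. So $V_\alpha=H_1(\tilde\alpha,\partial\tilde\alpha)$ has the same weight as the stabilization.

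Drilling preserves $\pi_1(\tW)$ and replaces $\pi_1(\tM_j)$ with $\pi_1(\tM_j\cup\tilde\alpha)$. The groups $H_1$ and $\bH_2$ relative to the other end do not change. Those relative to $\tM_j$ are related to their new versions by the exact sequence
\begin{equation} \label{drill:eqn}
0\to\bH_2\to\bH_2'\to V_\alpha\to H_1\to H_1'\to 0
\end{equation}
of the triple $(K,\tM_j\cup\tilde\alpha,\tM_j)$.

\begin{lemma} \label{reduce:lemma}
For every cobordism $Z$ there is a smooth reduced cobordism $Z'$ between stabilizations of $Y_0$ and $Y_1$, of total weights $s_0$ and $s_1$, with $h(Z')=h(Z)+s_0-s_1$.
\end{lemma}
\begin{proof}
We may suppose that $Z$ is smooth by Remark \ref{smooth:rem}. Adding a small unknotted sphere to $S$ changes $\tW$ by a connected sum with $S^1\times S^3$. This adds a sign representation to both groups $H_1(\tW,\tM_j)$ and preserves $\bH_2$, so it preserves $h(Z)$. We add spheres until $H=H_1(\tW,\tM_1)$ has $\dim H^+\leqslant\dim H^-$.

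Every class $x\in H$ is represented by a lift of an arc of the first kind. By routing a path that represents $x$ through the branch locus, we also see that $x-\iota x$ is a difference of two preimages of arcs of the second kind. These preimages therefore span $H^-$.

As long as $H^+\neq0$, drill an arc of the first kind that represents a class with non-zero components in both $H^+$ and $H^-$. Then kill what is left of $H^-$ with arcs of the second kind that represent non-zero classes. At every step $V_\alpha$ injects into $H$, so $h$ decreases by $w(V_\alpha)$.

Now drill arcs at $M_0$ until $H_1(\tW,\tM_0)=0$. After that, each further arc of the second kind adds a sign representation to $\bH_2(\tW,\tM_0)$, and we go on until the cobordism is reduced. By \eqref{drill:eqn} every arc drilled at $M_0$ increases $h$ by $w(V_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topological:teo}]
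By Lemma \ref{reduce:lemma} we may suppose that $Z$ is smooth and reduced. Given a $p$-quotient $Q$ of $Y_0$, we must find a system of $Q$-cost at most $dm+n$ that leads to $Y_1$. Let $R$ be as in Lemma \ref{group:lemma} and $\Gamma=Q/R$. The normal generators of $R$ are represented by the curves of a system of $m$ surgeries and $n$ band moves. We call these moves \emph{special}.

We perform the special moves, then their inverses, and then the sequence provided by Lemma \ref{bordism:lemma}. All these moves are $\Gamma$-trivial. Turning the sequence into a system, we get a system from $Y_0$ to $Y_1$ that contains the special moves and whose curves all represent elements of $R$. It remains to make the non-special moves $Q$-trivial.

Once a special move is performed, a parallel copy of its curve bounds a disc inside the support, disjoint from the link. So we can slide the knot or the band of any non-special move over that curve, along any path, without changing the result of the system. In this way we can multiply the class in $Q$ of a knot, or of the core of a band, by any element of $R$.

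This is enough to make the knots trivial in $Q$. The curve of a band represents a product of two involutions $\mu_1$ and $\gamma\mu_2\gamma^{-1}$, and this product lies in $R$. One of its powers $y\in R$ conjugates the second involution to the first. We replace $\gamma$ with $y\gamma$, and the band move becomes $Q$-trivial.
\end{proof}

\section{Quantum invariants} \label{quantum:section}
We recall the skein theory that we need and express the moves in its terms.

\subsection{Skein relations}
Skein spaces are taken over the number field $\matQ(A)$. Let $\calO$ be the valuation ring of $v$. The quantum integer $[n]=(q^n-q^{-n})/(q-q^{-1})$ is a unit of $\calO$ if $n$ is odd, and has valuation $1$ if $n$ is even and $0<n<2p$. The element $q-q^{-1}$ is a unit, and $q^2\equiv-1$ modulo $\delta$.

The following facts are standard, see \cite{KL} or \cite[Chapters 13 and 14]{Li}. An edge colored by $a$ stands for $a$ parallel strands carrying the Jones-Wenzl projector $f_a$. This projector absorbs braids up to powers of $A$, and satisfies
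\begin{equation} \label{JW:eqn}
f_{a+1}=f_a+\frac{[a]}{[a+1]}\,f_ae_af_a,
\end{equation}
where $e_1,e_2,\ldots$ are the Temperley-Lieb generators. The core of a solid torus colored by $a$ is a skein $z_a$, which is a monic integral polynomial in $z_1$ of degree $a$ and of the parity of $a$. A circle colored by $a$ around a strand colored by $b$ acts as the scalar
\begin{equation} \label{circle:eqn}
(-1)^a\,\frac{[(a+1)(b+1)]}{[b+1]}.
\end{equation}
A curl on a strand colored by $a$ acts as $\theta_a=(-1)^aA^{a(a+2)}$. A full twist of two strands colored by $a,b$ and fused into $c$ acts as $\theta_c/(\theta_a\theta_b)$. Finally, a skein in $S^3$ that contains $f_{2p-1}$ vanishes, and modulo such skeins the fusion rule holds with colors at most $2p-2$.

A \emph{$2$-tangle} is a framed tangle whose components are all colored by $2$, and a \emph{$2$-link} is a closed one. Let $X$ be a crossing of two strands colored by $2$, with smoothings $1$ and $E$. Let $T$ be a full twist of a strand colored by $2$ around a strand colored by $1$. For generic $A$, the eigenvalues of $X$ are $q^2,-q^{-2},q^{-4}$, those of $E$ are correspondingly $0,0,[3]$, and those of $T$ are $q^2,q^{-4}$. This gives the relations
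\begin{equation} \label{local:eqn}
X-X^{-1}=(q^2-q^{-2})(1-E), \qquad T^2-1=(q^2+q^{-4})T-(1+q^{-2}),
\end{equation}
which specialize to our value of $A$. All the coefficients on the right are divisible by $\delta$, and so is $\theta_2-1=q^4-1$. In particular:

\begin{rem} \label{homotopy:rem}
If two $2$-tangles are homotopic relative to their endpoints, disregarding the framings, their difference is $\delta$ times an $\calO$-linear combination of $2$-tangles.
\end{rem}

\subsection{The refined invariants} \label{RTW:subsection}
Let $\omega=\sum_{a=0}^{2p-2}(-1)^a[a+1]z_a$, and write $\omega=\omega_0+\omega_1$ by separating the even and the odd colors. Let $\calD=2i\sqrt p/(q-q^{-1})$, an element of $\matQ(A)$ of valuation $d$. If $M$ is obtained by surgery on an $n$-component framed link $\calL\subset S^3$ of signature $\sigma$, then
$$\tau_p(M,G)=\eta^{-\sigma}\calD^{-n}\big\langle G\cup\calL(\omega,\ldots,\omega)\big\rangle$$
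for a fixed root of unity $\eta\in\matQ(A)$. We define $\tau_p(M,G,\eps)$ by the same formula, except that a component of $\calL$ with meridian $m$ receives $\omega_{\eps(m)}$ in place of $\omega$. The next lemma is essentially in \cite{KM}. We include the argument because we need it in the presence of a graph.

\begin{lemma} \label{refined:lemma}
The numbers $\tau_p(M,G,\eps)$ do not depend on $\calL$, and their sum is $\tau_p(M,G)$. If $c$ is a knot component of $G$ with an even color $a$ and $\eps(c)=0$, then $\tau_p(M,G,\eps)$ does not change when $a$ is replaced by $2p-2-a$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a knot colored by $2p-2$. Fusing $2p-2$ with $a$ yields only $2p-2-a$, and we have
$$[2p-1]=1,\qquad\theta_{2p-2}=1,\qquad\theta_{2p-2-a}=(-1)^a\theta_a.$$
Hence erasing $\gamma$ from a graph in $S^3$ multiplies the bracket by $(-1)^l$, where $l$ is the linking number of $\gamma$ with the odd sublink. On the other hand, adding $\gamma$ parallel to a knot changes its color from $a$ to $2p-2-a$. This proves the last assertion.

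Expanding each $\omega$ as $\omega_0+\omega_1$ gives one term for each $\eps\colon\pi_1(S^3\setminus(L\cup\calL))\to\matZ_2$ that sends the meridians of $L$ to $1$. Adding $\gamma$ multiplies this term by $(-1)^{\eps(\gamma)}$. Both $\omega_0$ and $\omega_1$ are invariant under $a\mapsto2p-2-a$. So the term vanishes unless $\eps$ kills the framing curves of $\calL$, that is, unless $\eps$ is defined on $M\setminus L$. We get
$$\tau_p(M,G\cup\gamma)=\sum_\eps(-1)^{\eps(\gamma)}\tau_p(M,G,\eps)$$
for every $\gamma$. Distinct characters are linearly independent, so these equations determine the refined invariants.
\end{proof}

Let $Y=(M,L,\eps)$ be a triple. We color $L$ by $1$, give it any framing, and write $\tau_Y(J)=\tau_p(M,L\cup J,\eps)$ for a linear combination $J$ of evenly colored links in $M\setminus L$.

\begin{defn}
The \emph{order} of $Y$ is
$$\nu(Y)=\min\big\{v(\tau_Y(J))\ \big|\ J\subset M\setminus L\ \text{is a $2$-link, possibly empty}\big\}.$$
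\end{defn}

The framing of $L$ affects $\tau_Y$ only by a unit. Colored links in $S^3$ have their brackets in $\matZ[A]$, so the valuations are bounded below by $-nd$ and the minimum exists. We allow the value $+\infty$ until Proposition \ref{bounds:prop} excludes it. The bracket of a non-empty link in $S^3$ colored by $1$ is divisible by $\delta$, so the triple $Y_\circ$ given by the unknot in $S^3$ has
$$\nu(Y_\circ)=1.$$

\subsection{Moves as skeins}
Consider the skein $t=z_2-[3]$ in the solid torus. Coloring a framed knot by $t^k$ means taking $k$ parallel copies, each colored by $t$. By \eqref{circle:eqn}, a circle colored by $t$ around a strand colored by $2j$ acts as
$$\kappa_j=(q^{2j}-q^{-2j})(q^{2j+2}-q^{-2j-2}).$$
We have $\kappa_0=0$, while $\kappa_1,\ldots,\kappa_d$ are distinct and have valuation $2$. For $w=1$ and $w=d$ we set
$$\Omega_w=\delta^{-w}(t-\kappa_1)\cdots(t-\kappa_w).$$

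\begin{lemma} \label{moves:lemma}
Let $Y'$ be obtained from $Y$ by a system of moves with curves $c_j$ and weights $w_j$. There is a unit $u\in\calO$ such that, for every $2$-link $J$ that avoids $L$ and the supports,
$$\tau_{Y'}(J)=u\cdot\tau_Y\Big(J\cup\bigcup_jc_j(\Omega_{w_j})\Big).$$
\end{lemma}
\begin{proof}
A circle $c$ colored by $t$ around two strands colored by $1$ equals $\kappa_1f_2=\kappa_1(1-e_1/\delta)$. Therefore
\begin{equation} \label{band:eqn}
e_1=-\frac{\delta^2}{\kappa_1}\,c(\Omega_1),
\end{equation}
and this takes care of the band moves.

A surgery adds its curve $c$ to $\calL$. The class $\eps$ vanishes on the meridian of $c$, so up to a root of unity the effect is to insert $c$ colored by $\calD^{-1}\omega_0$. Since $\eps(c)=0$, Lemma \ref{refined:lemma} allows us to replace $\omega_0$ with
$$\omega'=[p]z_{p-1}+2\sum_{j=0}^{d-1}[2j+1]z_{2j},$$
which is a polynomial of degree $d$ in $t$ whose leading coefficient is the unit $[p]$.

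For $1\leqslant j\leqslant d$, the value of $\omega'$ at $t=\kappa_j$ is found from \eqref{circle:eqn} with $b=2j$. As \eqref{circle:eqn} is then invariant under $a\mapsto2p-2-a$, this is also the value of $\omega_0$. Up to the factor $(q-q^{-1})^2[2j+1]$, it equals
$$\sum_{n=1,3,\ldots,2p-1}\big(q^{n(2j+2)}+q^{-n(2j+2)}-q^{2nj}-q^{-2nj}\big).$$
This sum vanishes, because $q^{4j}$ and $q^{4j+4}$ are non-trivial $p$-th roots of unity. Hence $\calD^{-1}\omega'=[p]\calD^{-1}\delta^d\,\Omega_d$, and the coefficient is a unit.
\end{proof}

Note that every $2$-link in $M'\setminus L'$ can be isotoped off the supports.

\section{Estimates near $q=i$} \label{estimates:section}
We study how $\nu$ behaves with respect to stabilizations, graphs, and moves. The central statement is Theorem \ref{quantum:teo}.

\subsection{Stabilizations}
\begin{lemma} \label{circle:lemma}
A $0$-framed circle colored by $t$ around $n$ parallel strands colored by $2$ is $\delta^2$ times an $\calO$-linear combination of $2$-tangles. With the color $\Omega_w$, it is $\delta^w$ times such a combination.
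\end{lemma}
\begin{proof}
We prove the first assertion by induction on $n$. For $n=0$ the circle vanishes. For $n>0$, one crossing change frees the last strand from the circle. By \eqref{local:eqn} this alters the skein by $(q^2-q^{-2})(T'-T'')$, where $T'$ and $T''$ are the two ways of merging the circle into that strand. They are homotopic $2$-tangles in a ball, so Remark \ref{homotopy:rem} gives the second factor $\delta$.

For the second assertion, apply the first to each of the $w$ parallel circles colored by $t-\kappa_j$.
\end{proof}

\begin{prop} \label{stabilization:prop}
If $Y'$ is a stabilization of $Y$ of weight $w$, then $\nu(Y')=\nu(Y)+w$.
\end{prop}
\begin{proof}
By Lemma \ref{undo:lemma} with $\Gamma=\matZ_2$, we pass from $Y$ to $Y'$ by a move of weight $w$ whose curve is a $0$-framed unknot bounding a disc in $M\setminus L$. Lemmas \ref{moves:lemma} and \ref{circle:lemma} give $\nu(Y')\geqslant\nu(Y)+w$. To get equality, take a $2$-link that realizes $\nu(Y)$ and isotope it off the disc. The curve then contributes the scalar $\pm\delta^{-w}\kappa_1\cdots\kappa_w$, of valuation $w$.
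\end{proof}

\subsection{Red vertices}
Let $T$ be a non-empty framed tangle, colored by $1$, in a connected oriented three-manifold. We denote by $\Lambda(T)$ the $\calO$-span of the skeins $T\cup J$, where $J$ is a $2$-link disjoint from $T$. It does not depend on the framing of $T$. If $T'$ is obtained from $T$ by a band move and $O$ is a split unknot, then
\begin{equation} \label{lattice:eqn}
\Lambda(T')\subset\delta^{-1}\Lambda(T), \qquad \Lambda(T\sqcup O)\subset\delta\,\Lambda(T).
\end{equation}
The first inclusion follows from \eqref{band:eqn}. The second follows from \eqref{band:eqn} and Lemma \ref{circle:lemma}, applied to the band move that splits $O$ off $T$.

\begin{lemma} \label{JW:lemma}
Let $1\leqslant a\leqslant2p-2$, $k=\lfloor\frac a2\rfloor$, and let $y_a$ be the tangle $e_1e_3\cdots e_{2k-1}$ on $a$ strands. Then $f_a\in\delta^{-k}\Lambda(\beta y_a\beta')$ for all braids $\beta,\beta'$.
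\end{lemma}
\begin{proof}
Since $f_a$ absorbs braids we may suppose $\beta=\beta'=1$. The case $a=1$ is clear. We pass from $a$ to $a+1$ using \eqref{JW:eqn} and \eqref{lattice:eqn}. Let $y$ be $y_a$ with one more vertical strand.

If $a=2k$ then $y_{a+1}=y$, and the tangle $ye_ay$ is $y$ with $k-1$ split circles. So $f_ae_af_a\in\delta^{-k-1}\Lambda(y)$, and its coefficient in \eqref{JW:eqn} has valuation $1$. Both terms of \eqref{JW:eqn} lie in $\delta^{-k}\Lambda(y_{a+1})$.

If $a=2k+1$ then $ye_ay$ is $y_{a+1}$ with $k$ split circles. So $f_ae_af_a\in\delta^{-k}\Lambda(y_{a+1})$, and its coefficient has valuation $-1$. Moreover $y$ is obtained from $y_{a+1}$ by a band move. Both terms lie in $\delta^{-k-1}\Lambda(y_{a+1})$.
\end{proof}

\begin{prop} \label{graph:prop}
Let $Y=(M,L,\eps)$ be a triple and $G\subset M$ a graph with odd sublink $L$. Then
$$v\big(\tau_p(M,G,\eps)\big)\geqslant\nu(Y)-\frac r2.$$
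\end{prop}
\begin{proof}
It suffices to show that $G\in\delta^{-r/2}\Lambda(L)$ in the skein space of $S^3\setminus\calL$. We use Lemma \ref{JW:lemma} to replace each projector $f_a$ with a crossingless tangle, at the price of a factor $\delta^{-\lfloor a/2\rfloor}$. By \eqref{lattice:eqn}, every split circle that appears returns a factor $\delta$.

On a knot component of color $a$ we insert $y_a$. We get $\lfloor\frac a2\rfloor$ circles, and a copy of the knot if $a$ is odd. Nothing is lost here.

At a vertex there are three bundles of parallel arcs, whose sizes are the numbers \eqref{red:eqn}. In each bundle we group the arcs in consecutive pairs, starting from the outside. The innermost arc remains single if the size is odd. At each end of an edge we close every pair with a cap. If two single arcs arrive there, they are adjacent and we join them with a cap too. An edge of color $a$ now has $\lfloor\frac a2\rfloor$ caps at each end. If $a$ is odd it also has one free arc at each end, and we connect these along the edge. The tangle so inserted has the form $\beta y_a\beta'$, up to framing.

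The outcome is a copy of $L$ together with some circles near the vertices, which bound disjoint discs in the framing surface away from $L$. We charge half the price of each edge to each of its ends. If the numbers \eqref{red:eqn} at a vertex have sum $n$, the balance there is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccc}
odd numbers in \eqref{red:eqn} & $0$ & $1$ & $2$ & $3$ \\ \hline
circles & $\frac n2$ & $\frac{n-1}2$ & $\frac{n-2}2$ & $\frac{n-1}2$ \\
price & $\frac n2$ & $\frac{n-1}2$ & $\frac{n-1}2$ & $\frac n2$
\end{tabular}
\end{center}
In the last column the three single arcs form one circle. We lose $\frac12$ at each red vertex and nothing at the others.
\end{proof}

\subsection{A finite $p$-group}
Let $H=D_g\times[0,1]$, where $D_g$ is a disc with $g$ holes, and let $F_g=\pi_1(H)$. Let $s=\{*\}\times[0,1]$ be a vertical arc colored by $2$. The $\calO$-span $B_0$ of the $2$-tangles in $H$ with the same endpoints as $s$ is an algebra under stacking, with unit $s$.

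Let $I\subset B_0$ consist of the skeins $x$ with the following property: $\tau_Y(x\cup J)=0$ for every triple $Y$, every oriented embedding $H\subset M\setminus L$ on which $\eps$ vanishes, and every $2$-tangle $J$ outside $H\cup L$ that closes $x$. This is a two-sided ideal, since a further factor can be regarded as part of $J$. We set $B=B_0/I$.

By Remark \ref{homotopy:rem}, the image in $B/\delta B$ of a single arc depends only on its homotopy class. We obtain a homomorphism
$$F_g\longrightarrow(B/\delta B)^\times,$$
whose kernel we call $N_g$.

\begin{lemma} \label{finite:lemma}
The group $F_g/N_g$ is a finite $p$-group.
\end{lemma}
\begin{proof}
Fusion along $g$ meridian discs shows that the skein space of $H$, with the given endpoints and modulo the skeins containing $f_{2p-1}$, has finite dimension. So $B$ is a torsion-free $\calO$-module of finite rank. Elements of $B$ that are independent modulo $\delta$ are independent over $\calO$, and the residue field is finite. Hence $B/\delta B$ is finite, and it remains to show that $\gamma^p\in N_g$ for every $\gamma\in F_g$.

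Let $k\subset H\setminus s$ be a framed knot, joined to $s$ by a path, that represents $\gamma$. Let $m$ be a $0$-framed meridian of $k$. Surgery on $k\cup m$ does not change a solid torus neighborhood of $k$, relative to its boundary, and so it gives back $H$. After the surgery a meridian of $m$ is homotopic to the core of that solid torus. Push a finger of $s$ along the path and wind it $p$ times around $m$, in the appropriate direction. We get an arc $s'\subset H$ that represents $\gamma^p$.

Let now $H\subset M\setminus L$ be as in the definition of $I$, and choose $\calL$ disjoint from $H$. We compute $\tau_Y$ with the surgery link $\calL\cup k\cup m$. The component $m$ receives $\omega_0$, because $\eps$ vanishes on $H$. For even $a$ the number $\theta_a$ is a power of $q^4$, so $\theta_a^p=1$. By fusion, $p$ full twists of two evenly colored strands can then be erased. Thus $s'-s\in I$.
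\end{proof}

Given a triple $Y$, we choose a surjection $\varphi$ from some $F_g$ to the finitely generated group $\ker\eps\subset\pi(Y)$. Let $Q_Y$ be the quotient of $\pi(Y)$ by the normal closure of $\varphi(N_g)$ and of the squares of the meridians. By Lemma \ref{finite:lemma} it is a $p$-quotient of $Y$.

\subsection{The main estimate}
\begin{lemma} \label{key:lemma}
Let $c_1,\ldots,c_m\subset M\setminus L$ be disjoint framed knots that die in $Q_Y$, and $J$ a $2$-link disjoint from them and from $L$. Then
$$v\Big(\tau_Y\big(J\cup c_1(t)\cup\cdots\cup c_m(t)\big)\Big)\geqslant\nu(Y)+m.$$
\end{lemma}
\begin{proof}
We may suppose that $\nu(Y)$ is finite. We argue by induction on $m$, the case $m=0$ being the definition of $\nu$. Call a modification of $c_1$ \emph{harmless} if it changes the value of $\tau_Y$ by an element of valuation at least $\nu(Y)+m$. A modification of $c_1$ affects only the summand $z_2$ of its color $t=z_2-[3]$. By the inductive hypothesis, applied to $c_2,\ldots,c_m$, it is harmless whenever it alters $J\cup c_1(z_2)$ by $\delta$ times an $\calO$-linear combination of $2$-links disjoint from $L\cup c_2\cup\cdots\cup c_m$. The following modifications are therefore harmless.
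\begin{enumerate}
\item A change of framing, or a crossing change of $c_1$ with itself or with $J$. This is Remark \ref{homotopy:rem}.
\item Pushing a finger of $c_1$ along any path and winding it twice around $L$. This is the second relation in \eqref{local:eqn}.
\item Replacing a short arc $s\subset c_1$ with an arc that represents an element of $N_g$, inside a thin handlebody $H$ that meets the whole link only in $s$ and realizes a conjugate of $\varphi$. The difference lies in $\delta B_0+I$, and $I$ contributes nothing.
\end{enumerate}

A crossing change between $c_1$ and some $c_j$ with $j>1$ is harmless too. It affects only the term in which both knots are colored by $z_2$. By \eqref{local:eqn} the difference is obtained by replacing $c_1(t)\cup c_j(t)$ with
$$(q^2-q^{-2})\big(c'(z_2)-c''(z_2)\big)=(q^2-q^{-2})\big(c'(t)-c''(t)\big),$$
where $c'$ and $c''$ are the two smoothings. Each of them is a single knot, which represents a product of conjugates of $c_1$ and $c_j^{\pm1}$ and hence dies in $Q_Y$. So the inductive hypothesis applies again.

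None of these modifications changes the classes of the knots in $Q_Y$. By the definition of $Q_Y$, we can make $c_1$ null-homotopic in $M\setminus L$ using (2) and (3). Crossing and framing changes then turn it into a split $0$-framed unknot, on which $t$ vanishes.
\end{proof}

\begin{teo} \label{quantum:teo}
If $Y'$ is obtained from $Y$ by a system of moves of $Q_Y$-cost $n$, then $\nu(Y')\geqslant\nu(Y)-n$.
\end{teo}
\begin{proof}
We apply Lemma \ref{moves:lemma}. On the curve of a $Q_Y$-trivial move we expand $\Omega_w$ as a polynomial in $t/\delta$, with coefficients in $\calO$. On the other curves we expand it as $\delta^{-w}$ times a polynomial in $z_2$, with coefficients in $\calO$. Each resulting term is an $\calO$-multiple of $\delta^{-n-m}$ times an expression as in Lemma \ref{key:lemma}, for some $m$.
\end{proof}

\section{Surfaces in four-manifolds} \label{main:section}
We put the two halves together and deduce the statements of the introduction.

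\subsection{The cobordism inequality}
\begin{teo} \label{cobordism:teo}
For every cobordism $Z=(W,S,\eps)$ from $Y_0$ to $Y_1$ we have
\begin{align*}
\nu(Y_1) & \geqslant\nu(Y_0)-h(Z) \\
& \geqslant\nu(Y_0)+\chi(S)-d\,\chi(W)-2w\big(H_1(\tW,\tM_1)\big).
\end{align*}
\end{teo}
\begin{proof}
Take $Y_0',Y_1'$ as in Theorem \ref{topological:teo}, and use the $p$-quotient $Q_{Y_0'}$. Proposition \ref{stabilization:prop} and Theorem \ref{quantum:teo} give
$$\nu(Y_1)+s_1\geqslant\nu(Y_0)+s_0-\big(h(Z)+s_0-s_1\big),$$
which is the first inequality.

Let $w_j$ be the weight of $H_j(\tW,\tM_0)$. We have $w_0=w_4=0$. Since $\iota$ preserves the orientation, duality gives $w_3=w(H_1(\tW,\tM_1))$. The invariant part of $H_*(\tW,\tM_0)$ is $H_*(W,M_0)$, whose Euler characteristic is $\chi(W)$. As $\chi(\tW)=2\chi(W)-\chi(S)$, the anti-invariant part has Euler characteristic $\chi(W)-\chi(S)$. Therefore
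$$-w_1+w_2-w_3=d\,\chi(W)-\chi(S).$$
The second inequality now follows from $h(Z)\leqslant w_3-w_1+w_2$.
\end{proof}

Reading a cobordism in both directions, we get the following.

\begin{cor}
If $H_*(\tW,\tM_0;\matF_p)=0$ then $\nu(Y_0)=\nu(Y_1)$.
\end{cor}

The next lemma says when the last term in Theorem \ref{cobordism:teo} disappears.

\begin{lemma} \label{odd:lemma}
Let $M$ be a boundary component of a compact connected four-manifold $W$, and $\tW$ a double cover branched along a locally flat surface $S$ with $\partial S=L\subset M$. If $S$ is homotopically ribbon then $H_1(\tW,\tM;\matZ)=0$. If $H_1(W,M;\matZ_2)=0$ and $S$ has no closed components, then $H_1(\tW,\tM;\matZ)$ is finite.
\end{lemma}
\begin{proof}
Let $X=W\setminus S$ and $E=M\setminus L$. By general position $H_1(\tW,\tM)$ is a quotient of $H_1(\widetilde X,\widetilde E)$, with any coefficients. In the first case the pair $(X,E)$ is $1$-connected, and so is its cover.

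In the second case we use coefficients in $\matZ_2$. The kernel of $H_1(X)\to H_1(W)$ is generated by the meridians of $S$, which all come from $E$. Hence $H_1(X,E)=0$. The transfer exact sequence
$$H_1(X,E)\longrightarrow H_1(\widetilde X,\widetilde E)\longrightarrow H_1(X,E)$$
gives $H_1(\tW,\tM;\matZ_2)=0$, so the integral group is finite of odd order.
\end{proof}

\subsection{Bounds for the order}
Let $Y_M$ be the triple formed by $M$, an unknot in a ball, and the class dual to its spanning disc. Its branched cover is $M\#M$, with the summands exchanged by $\iota$. We define
$$n_p(M)=\nu(Y_M)-1.$$

\begin{prop} \label{bounds:prop}
For every triple $Y=(M,L,\eps)$ we have
$$1+(d-1)\,\cut(M)\leqslant\nu(Y)\leqslant1+w\big(H_1(\tM)\big).$$
Moreover $d\cdot\cut(M)\leqslant n_p(M)\leqslant d\cdot\dim H_1(M)$.
\end{prop}
\begin{proof}
Take a surjection $\pi_1(M)\to F_g$. The third oriented bordism group of a wedge of circles is trivial, so the surjection extends to some smooth connected $W$ with $\partial W=M$. The class $\eps$ is dual to a surface in $M$ bounded by $L$. By pushing it into a collar we get a surface $S\subset W$ and an extension of $\eps$. The resulting homomorphism $\pi_1(W\setminus S)\to F_g\times\matZ_2$ is surjective already on $\pi(Y)$. Its target is finitely presented, so we can make it an isomorphism by surgeries on finitely many circles in $W\setminus S$. Now $\pi_1(\tW)=F_g$, the involution acts trivially on it, and $H_1(\tW,\tM)=0$.

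Removing a small ball centered at a point of $S$ gives a cobordism $Z$ from $Y_\circ$ to $Y$. We have $\bH_2(\tW,S^3)=H_2(F_g)=0$, so $h(Z)=-(d-1)g$. Theorem \ref{cobordism:teo} gives the lower bound for $\nu(Y)$. For the upper bound we take $g=0$ and read $Z$ backwards. Then $\tW$ is simply connected, so $\bH_2(\tW,\tM)=H_1(\tM)$ and $h=w(H_1(\tM))$.

The upper bound for $n_p(M)$ is the case $Y=Y_M$. For the lower bound we first do surgeries so that $\pi_1(W)=F_g$, and then let $S$ be a boundary-parallel disc. This time $\pi_1(\tW)=F_g*F_g$ with the factors exchanged, and $h(Z)=-dg$.
\end{proof}

\subsection{Proofs of the main theorems}
Adding a split unknot colored by $1$ to $G$, and a boundary-parallel disc to $S$, increases both $v(\tau_p)$ and $\chi(S)$ by one. It attaches a $1$-handle to $\tW$, so it preserves $H_3(\tW)$ and $H_1(\tW,\tM)$. We may therefore suppose that $L\neq\emptyset$. We write $Y=(M,L,\eps)$.

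\begin{proof}[Proof of Theorem \ref{four:teo}]
Remove a small ball centered at an interior point of $S$. We get a cobordism from $Y_\circ$ to $Y$, in which the Euler characteristics of $W$ and $S$ have both dropped by one. By duality $2w(H_1(\tW,\tM))=(p-3)b_3^++2b_3^-$. Theorem \ref{cobordism:teo} gives
$$\nu(Y)\geqslant1+\big(\chi(S)-1\big)-d\big(\chi(W)-1\big)-(p-3)b_3^+-2b_3^-,$$
and we conclude by Proposition \ref{graph:prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three:teo}]
Drill an arc from $M\times1$ to $S$. We get a cobordism from $Y_M$ to $Y$, whose four-manifold has Euler characteristic $0$ and whose surface has Euler characteristic $\chi(S)-1$. Theorem \ref{cobordism:teo} gives
$$\nu(Y)\geqslant n_p(M)+\chi(S)-2w\big(H_1(\tW,\tM)\big).$$
By Lemma \ref{odd:lemma} the last term vanishes unless $p$ divides the order of the finite group $H_1(\tW,\tM;\matZ)$, and this group is trivial if $S$ is homotopically ribbon. We conclude by Propositions \ref{graph:prop} and \ref{bounds:prop}. Equality holds when $S$ is a disc and $G$ is the union of the unknot and of a $2$-link that realizes $\nu(Y_M)$.
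\end{proof}

\subsection{Back to rational functions} \label{rational:subsection}
We first prove \eqref{limit:eqn}. The bracket of $G\subset M_g$ is defined by the equality $G=\langle G\rangle\,\emptyset$ in the skein space with $A$ an indeterminate, see \cite[Section 5.4]{CM}. This equality is a consequence of finitely many skein relations, so it can be specialized at $e^{\pi i/4p}$ for almost all $p$. For these primes $\tau_p(M_g,G)=\calD^g\langle G\rangle$.

If $\langle G\rangle\neq0$, write it as $\delta^kP_1/P_2$, where $k=\ord_i\langle G\rangle$ and $P_1,P_2\in\matZ[A]$ are prime to $A^4+1$. They specialize to units of $\calO$ whenever $p$ does not divide their resultants with $A^4+1$. This proves \eqref{limit:eqn}.

\begin{proof}[Proof of Corollary \ref{handlebody:cor}]
We use coefficients in $\matZ_2$. Duality gives $H_1(W,M_g)=H_2(W,M_g)=0$. Hence $H^1(W)\cong H^1(M_g)$ and $\chi(W)=1-g$. Since $[S]=0$ there is a double cover of $W$ branched along $S$. By twisting it with classes in $H^1(W)$ we extend every $\eps$. Theorem \ref{four:teo} and Lemma \ref{odd:lemma} show that, for almost all $p$, every summand of $\tau_p(M_g,G)$ has valuation at least $dg+\chi(S)-\frac r2$. Now use \eqref{limit:eqn}.
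\end{proof}

\begin{proof}[Proof of Theorem \ref{universal:teo}]
The first assertion follows from Propositions \ref{graph:prop} and \ref{bounds:prop}. The second follows from the first and \eqref{limit:eqn}, since $\cut(M_g)=g$.
\end{proof}

\subsection{Examples}
The first two examples show that our inequalities are sharp outside the manifolds $M_g$.

\begin{example}
Suppose that $\cut(M)=\dim H_1(M)=g$, so that $n_p(M)=dg$. Let $S\subset M$ be a connected embedded surface with boundary such that $H_1(S)\to H_1(M)$ is injective, and let $Y=(M,\partial S,\eps_S)$.

We obtain $Y$ from $Y_M$ by $k=1-\chi(S)$ band moves. So $\tM$ is obtained from $M\#M$ by surgery on $k$ curves, with classes $(x,-x)$ as $x$ runs over a basis of $H_1(S)$. These classes are independent, and therefore $H_1(\tM)$ is the quotient of $H_1(M\#M)$ by their span. It has weight $dg-k$, and Proposition \ref{bounds:prop} gives $\nu(Y)\leqslant n_p(M)+\chi(S)$.

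Equality thus holds in Theorem \ref{three:teo} for the union of $\partial S$ and a suitable $2$-link. Here $\chi(S)$ takes all the values from $1-g$ to $1$, and $M$ may be the zero surgery on any boundary link with $g$ components.
\end{example}

\begin{example}
Let $\Sigma$ be a closed orientable surface of genus $g$ and $W=\Sigma\times D^2$. Let $S$ consist of $p-1$ fibers $\{x\}\times D^2$, and $G=\partial S$ have the product framing and the color $1$. Verlinde's formula gives
$$\tau_p(\Sigma\times S^1,G)=\calD^{2g-1}\sum_{a=0}^{2p-2}[a+1]^{2-2g}\big(q^{a+1}+q^{-a-1}\big)^{p-1}.$$
A further fiber colored by $2p-2$ multiplies the $a$-th term by $(-1)^a$. So, by the proof of Lemma \ref{refined:lemma}, the terms with $a$ even add up to the contribution of the covers that are trivial on a fiber. These are the covers that extend to $W$, and they have $b_3^\pm=0$.

For even $a$ we have $[a+1]\equiv\pm1$ and $(q^{a+1}+q^{-a-1})/\delta\equiv\pm(a+1)$ modulo $\delta$. The sum over even $a$, divided by $\delta^{p-1}$, is then congruent to $p-1$. The contribution has valuation exactly $d(2g-1)+p-1$, so equality holds in Theorem \ref{four:teo} for at least one $\eps$.
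\end{example}

\begin{example} \label{torus:example}
The last term of Theorem \ref{cobordism:teo} is needed for every $p$, even for a concordance in $S^3\times[0,1]$. A crossing of two strands colored by $1$ has eigenvalues $A$ and $-A^{-3}$, which have the same $p$-th power. So erasing $p$ consecutive half-twists from $L$ preserves $\nu$. The connected sum of the $(2,p)$ torus knot and its mirror image then has the same order as the unlink with three components, which is $3$. It is concordant to the unknot, whose order is $1$.
\end{example}

\section{Open questions} \label{questions:section}

\subsection{The exceptional primes}
When $S$ is not homotopically ribbon, Theorem \ref{three:teo} leaves out the primes that divide the order of $H_1(\tW,\tM;\matZ)$. Example \ref{torus:example} shows that these primes matter for cobordisms. We have neither a proof nor a counterexample when all of $\partial S$ lies at one end.

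\begin{quest}
Does Theorem \ref{three:teo} hold for all $p$ and all $S$? Does Theorem \ref{four:teo} hold with $b_3^\pm$ computed over $\matQ$?
\end{quest}

\subsection{Prime powers}
The number $\delta$ also has positive $p$-adic valuation when $q$ has order $4p^k$ with $k>1$, including $p=2$. For odd $p$ and $k>1$ the numbers $\kappa_j$ have unequal valuations, and Lemma \ref{key:lemma} is too weak to control the surgeries. For $p=2$ the coefficient in \eqref{band:eqn} is no longer a unit.

\begin{quest}
Is there a version of Theorem \ref{cobordism:teo} at these roots of unity?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BCL} A.~Beliakova, Q.~Chen, T.~Le, \emph{On the integrality of the Witten-Reshetikhin-Turaev 3-manifold invariants}, Quantum Topol. \textbf{5} (2014), 99--141.

\bibitem{CM} A.~Carrega, B.~Martelli, \emph{Shadows, ribbon surfaces, and quantum invariants}, Quantum Topol. \textbf{8} (2017), 249--294; arXiv:1404.5983.

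\bibitem{CGO} T.~Cochran, A.~Gerges, K.~Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 97--127.

\bibitem{CoMe} T.~Cochran, P.~Melvin, \emph{Quantum cyclotomic orders of 3-manifolds}, Topology \textbf{40} (2001), 95--125.

\bibitem{Eis} M.~Eisermann, \emph{The Jones polynomial of ribbon links}, Geom. Topol. \textbf{13} (2009), 623--660.

\bibitem{FQ} M.~Freedman, F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Math. Series 39, 1990.

\bibitem{FNOP} S.~Friedl, M.~Nagel, P.~Orson, M.~Powell, \emph{A survey of the foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

\bibitem{Gi} P.~Gilmer, \emph{Congruence and similarity of 3-manifolds}, arXiv:math/0612282.

\bibitem{GM} P.~Gilmer, G.~Masbaum, \emph{Integral lattices in TQFT}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 815--844.

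\bibitem{GMW} P.~Gilmer, G.~Masbaum, P.~van Wamelen, \emph{Integral bases for TQFT modules and unimodular representations of mapping class groups}, Comment. Math. Helv. \textbf{79} (2004), 260--284.

\bibitem{KL} L.~Kauffman, S.~Lins, \emph{Temperley-Lieb recoupling theory and invariants of 3-manifolds}, Ann. of Math. Studies 134, 1994.

\bibitem{KM} R.~Kirby, P.~Melvin, \emph{The 3-manifold invariants of Witten and Reshetikhin-Turaev for $sl(2,\mathbb C)$}, Invent. Math. \textbf{105} (1991), 473--545.

\bibitem{La} M.~Lackenby, \emph{Fox's congruence classes and the quantum-$SU(2)$ invariants of links in 3-manifolds}, Comment. Math. Helv. \textbf{71} (1996), 664--677.

\bibitem{Li} W.~B.~R.~Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Math. 175, Springer, 1997.

\bibitem{Mu} H.~Murakami, \emph{Quantum $SU(2)$-invariants for three-manifolds associated with non-trivial cohomology classes modulo two}, arXiv:math/9902123.

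\end{thebibliography}

\end{document}
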